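\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\hor}{\mathcal{H}}
\newcommand{\ver}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{Homotopically nontrivial maps of spheres which stretch area less than the Hopf fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A map between unit spheres which stretches area by a sufficiently small factor is null-homotopic. When the domain has the larger dimension, the Hopf fibrations suggest that the best constant is $4$. We show that it is not. There is a number $c<4$ such that, for every $n\ge 3$, the nontrivial class in $\pi_{n+1}(\sphere^n)$ contains a smooth map which multiplies all areas by at most $c$. Generators of the image of the stable $J$-homomorphism also have representatives of area dilation less than $4$.
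\end{abstract}

\section{Introduction}

\subsection{Background}
All spheres in this paper are round and of radius $1$. For a Lipschitz map $f:\sphere^m\to\sphere^n$, let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $df$, defined almost everywhere. The \emph{Lipschitz constant} and the \emph{area dilation} (or $2$-dilation) of $f$ are
\[
\Lip(f)=\esssup\sigma_1,\qquad A(f)=\esssup\sigma_1\sigma_2 .
\]
A map is \emph{essential} if it is not null-homotopic. For $m,n\ge2$, put
\[
a(m,n)=\inf\{A(f): f:\sphere^m\to\sphere^n\text{ smooth and essential}\}.
\]
Gromov \cite{Gro96} proved that $a(m,n)>0$. Using mean curvature flow, Tsui and Wang \cite{TW04} obtained the dimension-free bound $a(m,n)\ge1$. See \cite{Gut07} for an account of both results. This leaves the problem of the best constant.

For lengths, the answer is given by the Hopf fibrations. They have Lipschitz constant $2$, and DeTurck, Gluck and Storm \cite{DGS} showed that they are the unique minimizers in their homotopy classes, up to isometries. In fact, no essential map with $m>n$ has Lipschitz constant less than $2$ (Proposition \ref{prop_length}). For related work on lengths, see \cite{Oli66,Gro78,PT02}.

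The Hopf fibrations and their suspensions have area dilation $4$, and Gromov's estimate for the Hopf invariant gives $a(3,2)=4$ (Proposition \ref{prop_hopf}). So the natural form of the problem is the following question.
\begin{quote}
\emph{If $m>n\ge2$, is every map $\sphere^m\to\sphere^n$ of area dilation less than $4$ null-homotopic?}
\end{quote}
The closest earlier constructions are those of Guth \cite{Gut07,Gut13}. He found essential maps which contract $k$-dimensional volume arbitrarily strongly for certain $k\ge3$, including maps $\sphere^4\to\sphere^3$ with $k=3$. The theorems of Gromov and of Tsui and Wang rule out this behavior for $k=2$.

\subsection{Main results}
The answer to the question is negative, already for maps $\sphere^4\to\sphere^3$.

\begin{thm}\label{thm_main}
There is a constant $c<4$ such that for every $n\ge3$ there is a smooth essential map $F:\sphere^{n+1}\to\sphere^n$ with $A(F)\le c$. Thus $a(n+1,n)\ge4$ holds for $n=2$ and fails for every $n\ge3$.
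\end{thm}

With more suspensions, the construction applies to arbitrary maps.

\begin{thm}\label{thm_general}
Let $m\ge2$, $L\ge2$ and $k=m(m+3)/2$. If $f:\sphere^m\to\sphere^n$ is $L$-Lipschitz, then its $k$-fold suspension is homotopic to a smooth map $F$ with $A(F)<L^2$.
\end{thm}

\begin{thm}\label{thm_J}
Let $j\ge1$ be congruent to $0$, $1$, $3$ or $7$ modulo $8$. For all large $n$, a generator of the image of the $J$-homomorphism in $\pi_{n+j}(\sphere^n)$ is represented by a smooth map of area dilation less than $4$. In particular $a(n+j,n)<4$.
\end{thm}

\begin{rem}
These theorems decide whether $4$ is the best constant, but they do not identify the best constant. The construction is perturbative, and we have not estimated $4-c$.
\end{rem}

\section{Proofs of the theorems}

It is convenient to work with
\[
K(F)=\esssup\tfrac12(\sigma_1^2+\sigma_2^2),
\]
which satisfies $A(F)\le K(F)$ and $\Lip(F)^2\le2K(F)$. Recall that the sum of the two largest eigenvalues of a quadratic form $q$ is the maximum of $q(e_1)+q(e_2)$ over orthonormal pairs $e_1,e_2$. In particular, this sum is monotone in $q$.

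\subsection{Plan of the proof}
\begin{enumerate}
\item Suspend $f$, stretching the new directions by a factor $\lambda\in(1,L)$. The area dilation can then reach $L^2$ only on the original sphere $\sphere^m$.
\item Bend $\sphere^m$ into the new directions along the graph of a small function $\eps\phi$, with a correction tangent to $\sphere^m$. We find an inequality on $\phi$ which ensures that $K$ strictly decreases.
\item Verify this inequality for suitable quadratic polynomials $\phi$.
\end{enumerate}
Enlarging a submanifold by displacing it in normal directions is an idea of Nash \cite{Nas54}. Here the displacement must have low frequency, since the target is bent at the same time.

\subsection{Basic tools}

\begin{lem}\label{lem_smooth}
For every Lipschitz map $F:\sphere^a\to\sphere^b$, $a\ge2$, and every $\delta>0$, there is a smooth map $F'$ homotopic to $F$ with $K(F')\le K(F)+\delta$.
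\end{lem}

\begin{proof}
Let $\kappa$ be a smooth probability density on $SO(a+1)$ supported near the identity. The map
\[
\bar F(p)=\int F(Rp)\,\kappa(R)\,dR\in\real^{b+1}
\]
is smooth. For fixed $p$, the map $F$ is differentiable at $Rp$ for almost every $R$, and we may differentiate under the integral by dominated convergence. Jensen's inequality gives
\[
|d\bar F(e_1)|^2+|d\bar F(e_2)|^2\le2K(F)
\]
for every orthonormal pair $e_1,e_2$. As the support of $\kappa$ shrinks, $\bar F\to F$ uniformly. Then $F'=\bar F/|\bar F|$ is homotopic to $F$, and $K(F')\le K(F)/\min|\bar F|^2$.
\end{proof}

\begin{lem}\label{lem_susp}
Let $F:\sphere^a\to\sphere^b$ be smooth with $K(F)<4$. Every iterated suspension of $F$ is homotopic to a smooth map $G$ with $A(G)\le\max\{A(F),3.3\}$.
\end{lem}

\begin{proof}
Choose a smooth function $\beta:[0,\pi/2]\to[0,\pi/2]$ with $\beta(r)\ge r$ and $0\le\beta'\le1.1$, such that $\beta(r)=1.1\,r$ near $0$ and $\beta=\pi/2$ near $\pi/2$. For $x\in\sphere^a$ and $\omega\in\sphere^{l-1}$, set
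\[
G(\cos r\;x,\ \sin r\;\omega)=(\cos\beta(r)\,F(x),\ \sin\beta(r)\,\omega).
\]
This map is smooth and homotopic to the $l$-fold suspension of $F$. Its singular values in the $x$ directions are those of $F$ multiplied by $\cos\beta/\cos r\le1$. The others are $\beta'\le1.1$ and $\sin\beta/\sin r\le\beta/r\le1.1$. Since $\Lip(F)<\sqrt8<3$, the bound follows.
\end{proof}

\subsection{A criterion for decreasing the area dilation}

Let $\hor\subset T\sphere^m$ be a smooth subbundle of rank at least $2$, and write $v^\hor$ for the orthogonal projection of $v$ to $\hor$. We say that $f:\sphere^m\to\sphere^n$ is \emph{$L$-Lipschitz along $\hor$} if
\[
d\big(f(\gamma(0)),f(\gamma(1))\big)\le L\int_0^1|\gamma'(r)^\hor|\,dr
\]
for every smooth curve $\gamma$. Such a map is $L$-Lipschitz. We shall use two cases: $\hor=T\sphere^m$, and $\hor$ the horizontal bundle of the Hopf fibration.

Let $P\subset T_x\sphere^m$ be a $2$-plane with orthonormal basis $e_1,e_2$. For a smooth scalar or vector valued function $\phi$ on $\sphere^m$, put
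\[
\Delta_P\phi=\nabla^2\phi(e_1,e_1)+\nabla^2\phi(e_2,e_2),\qquad
|d_P\phi|^2=|d\phi(e_1)|^2+|d\phi(e_2)|^2,
\]
where $\nabla^2$ is the Hessian on $\sphere^m$.

\begin{prop}\label{prop_key}
Let $L>1$, and let $f:\sphere^m\to\sphere^n$ be $L$-Lipschitz along $\hor$. Suppose that there are smooth functions $\phi:\sphere^m\to\real^k$ and $u:\sphere^m\to\real$ such that
\begin{equation}\label{eq_criterion}
\Big|L^2\phi+\tfrac12\Delta_P\phi\Big|^2<(L^2-1)\Big(L^2|\phi|^2-\tfrac12|d_P\phi|^2-\Delta_Pu\Big)
\end{equation}
at every $x\in\sphere^m$ and for every $2$-plane $P\subset\hor_x$. Then the $k$-fold suspension of $f$ is homotopic to a smooth map $F$ with $K(F)<L^2$.
\end{prop}

\begin{proof}
\textbf{The first step: choose the stretching factor.}
For $\lambda>0$ and a $2$-plane $P\subset\hor_x$, define a quadratic form in $(t,\eps)\in\real^k\times\real$ by
\begin{equation}\label{eq_Q}
Q_{\lambda,P}(t,\eps)=|t|^2-\lambda^2|t-\eps\phi|^2
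+\frac{\lambda^2}{L^2}\Big(\eps\langle\Delta_P\phi,t\rangle+\tfrac12\eps^2|d_P\phi|^2\Big)+\eps^2\Delta_Pu,
\end{equation}
with all functions evaluated at $x$. For $\lambda=L$ it equals
\[
-(L^2-1)|t|^2+2\eps\big\langle L^2\phi+\tfrac12\Delta_P\phi,\,t\big\rangle
-\eps^2\Big(L^2|\phi|^2-\tfrac12|d_P\phi|^2-\Delta_Pu\Big).
\]
By \eqref{eq_criterion}, this form is negative definite. The set of $2$-planes in $\hor$ is compact. Hence we can fix $\lambda\in(1,L)$ and $c_0>0$ such that
\begin{equation}\label{eq_negative}
Q_{\lambda,P}(t,\eps)\le-c_0(|t|^2+\eps^2)\qquad\text{for all }P,\ t,\ \eps .
\end{equation}
Put $\tau=\lambda^2/L^2$.

\medskip
\textbf{The second step: define the maps.}
Let $D(t)=\sqrt{1+(\lambda^2-1)|t|^2}$. For $(p,t)\in\sphere^{m+k}\subset\real^{m+1}\times\real^k$, set
\[
F_0(p,t)=\frac{\big(|p|\,f(p/|p|),\ \lambda t\big)}{D(t)}\in\sphere^{n+k},
\]
where the first component is $0$ if $p=0$. Decreasing $\lambda$ to $1$ gives a homotopy from $F_0$ to the $k$-fold suspension of $f$. The numerator is $L$-Lipschitz and has norm $D(t)$. So almost everywhere
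\begin{equation}\label{eq_far}
\sigma_1(dF_0)\le L/D(t).
\end{equation}

On $\{|t|<1\}$ we use the coordinates $(x,t)\mapsto(\sqrt{1-|t|^2}\,x,t)$, with $x\in\sphere^m$. In these coordinates the round metric is
\[
g=(1-|t|^2)|dx|^2+b_t(dt),\qquad b_t(w)=|w|^2+\frac{\langle t,w\rangle^2}{1-|t|^2}.
\]
We use the corresponding coordinates $(y,s)$ on $\sphere^{n+k}$. Then $F_0(x,t)=(f(x),\lambda t/D(t))$.

Fix a smooth function $\chi(t)$ equal to $1$ for $|t|\le1/4$ and to $0$ for $|t|\ge1/2$. With $\nabla$ denoting the gradient in $x\in\sphere^m$, define
\begin{align*}
V(x,t)&=\chi(t)\Big(\eps\tau\,\nabla\langle\phi(x),t\rangle+\eps^2\,\nabla u(x)\Big)\in T_x\sphere^m,\\
X(x,t)&=\frac{x+V}{|x+V|},\\
s(x,t)&=\frac{\lambda t}{D(t)}-\eps\lambda\chi(t)\,\phi(x).
\end{align*}
For small $\eps$ we have $|s|<1$ on $\{|t|\le1/2\}$. Set
\[
F_\eps(x,t)=\big(f(X(x,t)),\ s(x,t)\big)\qquad\text{for }|t|\le1/2,
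\]
and $F_\eps=F_0$ elsewhere. This is a Lipschitz map homotopic to $F_0$.

Since $f$ is $L$-Lipschitz along $\hor$, at each point of $\{|t|\le1/2\}$ where $F_\eps$ is differentiable we have $|dF_\eps(\zeta)|^2\le q_\eps(\zeta)$ for all tangent vectors $\zeta$, where
\[
q_\eps(\zeta)=L^2(1-|s|^2)\,|dX(\zeta)^\hor|^2+b_s\big(ds(\zeta)\big).
\]
The form $q_\eps$ depends smoothly on $(x,t,\eps)$. Let $M(x,t,\eps)$ be the mean of its two largest eigenvalues with respect to $g$.

The eigenvalue of $q_0$ is $L^2/D^2$ on $\hor$, and $0$ on the orthogonal complement $\ver$ of $\hor$ in $T\sphere^m$. In the $t$ directions it is $\lambda^2/D^4$ radially and $\lambda^2/D^2$ tangentially. Hence
\begin{equation}\label{eq_M0}
M(x,t,0)=L^2/D(t)^2 .
\end{equation}

\medskip
\textbf{The third step: expand $q_\eps$ near the original sphere.}
Let $\eta=(|t|^2+\eps^2)^{1/2}$ be small, so that $\chi=1$. All error terms below are uniform in $x$ and in the unit vectors involved. The splitting $\hor\oplus\ver\oplus\real^k$ of the tangent space is $g$-orthogonal, and we estimate the blocks of $q_\eps$ one at a time.

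The field $V$ and its $x$-derivatives are $O(\eta^2)$, and $V\perp x$. So for unit vectors $v\in T_x\sphere^m$ and $w\in\real^k$, computing in the ambient Euclidean spaces, we have
\begin{align}
X&=x+O(\eta^2), & s&=\lambda(t-\eps\phi)+O(\eta^3),\nonumber\\
dX(v)&=v+\partial_vV+O(\eta^4), & ds(v)&=-\eps\lambda\,d\phi(v),\label{eq_derivatives}\\
dX(w)&=\eps\tau\,\nabla\langle\phi,w\rangle+O(\eta^2), & ds(w)&=\lambda w+O(\eta^2).\nonumber
\end{align}
The orthogonal projections of $\real^{m+1}$ onto $\hor_X$ and $\hor_x$ differ by $O(\eta^2)$.

Let $v\in\hor_x$ with $|v|=1$. The component of $dX(v)$ orthogonal to $\hor_X$ is $O(\eta^2)$. Therefore
\begin{align*}
|dX(v)^\hor|^2&=|dX(v)|^2+O(\eta^4)\\
&=1+2\eps\tau\langle\nabla^2\phi(v,v),t\rangle+2\eps^2\,\nabla^2u(v,v)+O(\eta^4).
\end{align*}
Since $g(v)=1-|t|^2$ and $\lambda^2=\tau L^2$, it follows that
\begin{align*}
\frac{q_\eps(v)}{L^2g(v)}=1&+|t|^2-\lambda^2|t-\eps\phi|^2+2\eps\tau\langle\nabla^2\phi(v,v),t\rangle\\
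&+2\eps^2\,\nabla^2u(v,v)+\tau\eps^2|d\phi(v)|^2+O(\eta^3).
\end{align*}
In particular, all eigenvalues of $q_\eps|_\hor$ are $L^2+O(\eta^2)$. Average this formula over an orthonormal basis of a $2$-plane $P\subset\hor_x$ and compare with \eqref{eq_Q}. We obtain
\begin{equation}\label{eq_horizontal}
\tfrac12\operatorname{tr}_g(q_\eps|_P)=L^2\big(1+Q_{\lambda,P}(t,\eps)\big)+O(\eta^3).
\end{equation}

Next we estimate the mixed terms of the associated bilinear form. Let $v\in\hor_x$, $v'\in\ver_x$ and $w\in\real^k$ be unit vectors. By \eqref{eq_derivatives}, $dX(v')^\hor=O(\eta^2)$, while $ds(v)$ and $ds(v')$ are $O(\eta)$. Hence
\[
q_\eps(v,v')=O(\eta^2).
\]
Also,
\[
q_\eps(v,w)=\eps\,(L^2\tau-\lambda^2)\,\langle d\phi(v),w\rangle+O(\eta^2)=O(\eta^2),
\]
by the choice of $\tau$. Finally, \eqref{eq_derivatives} gives $q_\eps\le(\lambda^2+O(\eta))\,g$ on $\ver\oplus\real^k$.

For arbitrary $v\in\hor$ and $z\in\ver\oplus\real^k$, the mixed terms thus satisfy
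\[
2|q_\eps(v,z)|\le C\eta^2\sqrt{g(v)g(z)}\le C\eta^3g(v)+C\eta\,g(z).
\]
After increasing $C$, we get
\[
q_\eps(v+z)\le\big(q_\eps(v)+C\eta^3g(v)\big)+(\lambda^2+C\eta)\,g(z).
\]
The form on the right is block diagonal. Since $\lambda<L$ and $\hor$ has rank at least $2$, its two largest eigenvalues belong to the block $\hor$ when $\eta$ is small. By \eqref{eq_horizontal} and \eqref{eq_negative}, there is $\eta_0\in(0,1/4)$ such that
\begin{equation}\label{eq_near}
M(x,t,\eps)\le L^2\big(1-\tfrac12c_0\eta^2\big)\qquad\text{whenever }\eta\le\eta_0 .
\end{equation}

\medskip
\textbf{The last step: choose $\eps$.}
Let $0<\eps\le\eta_0/2$. We divide the sphere into three regions.
\begin{enumerate}
\item On $\{|t|\le\eta_0/2\}$, \eqref{eq_near} gives $M\le L^2(1-c_0\eps^2/2)$.
\item On the compact set $\{\eta_0/2\le|t|\le1/2\}$, \eqref{eq_M0} and continuity give $\max M<L^2$ once $\eps$ is small enough.
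\item On $\{|t|\ge1/2\}$ we have $F_\eps=F_0$, and \eqref{eq_far} bounds $\sigma_1$ by a constant less than $L$.
\end{enumerate}
Thus $K(F_\eps)<L^2$ for small $\eps>0$. Lemma \ref{lem_smooth} now provides the required smooth map.
\end{proof}

\subsection{The suspended Hopf fibration}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Regard $\sphere^3$ as the unit sphere of $\mathbb C^2$, and let
\[
h(z_1,z_2)=\big(2z_1\bar z_2,\ |z_1|^2-|z_2|^2\big)
\]
be the Hopf fibration. Let $\xi(z)=iz$ be the unit vector field tangent to its fibers, and let $\hor=\xi^\perp$. Then $|dh(v)|=2|v^\hor|$, so $h$ is $2$-Lipschitz along $\hor$. We apply Proposition \ref{prop_key} with $L=2$ and $k=1$.

The only $2$-plane in $\hor_x$ is $\hor_x$ itself. The fibers are geodesics, so
\[
\Delta_\hor=\Delta-\xi^2,
\]
where $\Delta$ is the Laplacian of $\sphere^3$. Recall that a homogeneous polynomial $p$ of degree $d$ satisfies $\Delta p=\Delta_{\real^4}p-d(d+2)p$ on $\sphere^3$. Put
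\[
\phi=\re(z_1z_2),\qquad p_1=|z_1z_2|^2,\qquad p_2=\re(z_1^2z_2^2).
\]
The polynomials $\phi$ and $p_2$ are harmonic, and $\Delta_{\real^4}p_1=4$ on $\sphere^3$. Moreover $\xi^2\phi=-4\phi$, $\xi p_1=0$ and $\xi^2p_2=-16p_2$. Hence
\[
\Delta_\hor\phi=-4\phi,\qquad \Delta_\hor p_1=4-24p_1,\qquad \Delta_\hor p_2=-8p_2 .
\]
Since $\phi^2=(p_1+p_2)/2$, the function $w=-p_1/48-p_2/16$ satisfies
\begin{equation}\label{eq_w}
\Delta_\hor w=\phi^2-\tfrac1{12}.
\end{equation}
The product rule $\Delta_\hor(\phi^2)=2\phi\,\Delta_\hor\phi+2|d_\hor\phi|^2$ gives
\begin{equation}\label{eq_product}
\tfrac12|d_\hor\phi|^2=2\phi^2+\tfrac14\Delta_\hor(\phi^2).
\end{equation}

Take $u=\frac23w-\frac14\phi^2$. The left side of \eqref{eq_criterion} is $(4\phi-2\phi)^2=4\phi^2$. By \eqref{eq_product} and \eqref{eq_w}, the right side is
\[
3\Big(2\phi^2-\tfrac23\Delta_\hor w\Big)=4\phi^2+\tfrac16 .
\]
So \eqref{eq_criterion} holds everywhere, and the suspension of $h$ is homotopic to a smooth map $F:\sphere^4\to\sphere^3$ with $K(F)<4$.

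Every iterated suspension of $h$ is essential. Lemma \ref{lem_susp} therefore gives the required maps for all $n\ge3$, with $c=\max\{A(F),3.3\}$. The assertion for $n=2$ is Proposition \ref{prop_hopf} below.
\end{proof}

\subsection{General maps}

\begin{proof}[Proof of Theorem \ref{thm_general}]
Let $N=m+1$. Identify $\real^k$ with the space of traceless symmetric $N\times N$ matrices, with inner product $\operatorname{tr}(BB')$. Take $\hor=T\sphere^m$ and $u=0$, and let $\phi$ be the Veronese map
\[
\phi(x)=xx^T-\tfrac1NI .
\]
For a unit tangent vector $v$ at $x$, differentiating along a great circle gives
\[
d\phi(v)=vx^T+xv^T,\qquad \nabla^2\phi(v,v)=2vv^T-2xx^T .
\]
Thus $\frac12\Delta_P\phi=\Pi_P-2xx^T$, where $\Pi_P$ is the orthogonal projection onto $P$. For every $P$ we obtain
\[
|\phi|^2=1-\tfrac1N,\qquad \tfrac12|d_P\phi|^2=2,\qquad
\big\langle\phi,\tfrac12\Delta_P\phi\big\rangle=-2,\qquad \big|\tfrac12\Delta_P\phi\big|^2=6 .
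\]
The right side of \eqref{eq_criterion} minus the left side is therefore
\[
(L^2-1)\Big(L^2\big(1-\tfrac1N\big)-2\Big)-\Big(L^4\big(1-\tfrac1N\big)-4L^2+6\Big)
=L^2\big(1+\tfrac1N\big)-4 .
\]
This is positive for $L\ge2$. Proposition \ref{prop_key} gives a smooth map $F$ in the suspended class with
\begin{equation}\label{eq_general}
A(F)\le K(F)<L^2,
\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_J}]
We use two classical results for $j\ge1$ with $j\equiv0,1,3,7\pmod 8$. By Atiyah, Bott and Shapiro \cite{ABS64}, a generator of the stable group $\pi_j(O)$ is represented by $p\mapsto\mu(p,\cdot)$, $p\in\sphere^j$, for a bilinear map
\[
\mu:\real^{j+1}\times\real^d\to\real^d,\qquad |\mu(p,p')|=|p|\,|p'| .
\]
By Adams \cite{Ada66}, the stable $J$-homomorphism is nonzero on this generator. Up to sign, the image of the generator is represented by the Hopf construction
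\[
f:\sphere^{j+d}\to\sphere^d,\qquad f(p,p')=\big(2\mu(p,p'),\ |p|^2-|p'|^2\big).
\]

For a unit vector $e$, the restriction of $\langle f,e\rangle$ to a unit speed great circle is a trigonometric polynomial of degree at most $2$, bounded by $1$. By Bernstein's inequality its derivative is bounded by $2$. Hence $f$ is $2$-Lipschitz.

By \eqref{eq_general}, some suspension of $f$ is homotopic to a smooth map $F$ with $K(F)<4$. Lemma \ref{lem_susp} handles all higher suspensions.
\end{proof}

\section{Two cases in which the Hopf fibrations are optimal}

We close with the two lower bounds quoted in the introduction. They are included for comparison, with no claim of novelty.

The first shows that the suspension in Theorem \ref{thm_main} is necessary. It is Gromov's estimate for the Hopf invariant (see \cite{Gro78} and \cite[Proposition 1.1]{Gut08}), with the constant of the round sphere inserted.

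\begin{prop}\label{prop_hopf}
$a(3,2)=4$.
\end{prop}

\begin{proof}
Let $f:\sphere^3\to\sphere^2$ be smooth and essential, and let $\omega$ be the area form of $\sphere^2$. Write $f^*\omega=d\alpha$ with $\alpha$ coexact. The first eigenvalue of the Hodge Laplacian on coexact $1$-forms of $\sphere^3$ is $4$, so $\|\alpha\|_{L^2}\le\frac12\|d\alpha\|_{L^2}$. The Hopf invariant of $f$ is a nonzero integer, and Whitehead's integral formula gives
\[
(4\pi)^2\le\Big|\int_{\sphere^3}\alpha\wedge d\alpha\Big|
\le\tfrac12\|f^*\omega\|_{L^2}^2\le\tfrac12A(f)^2\cdot2\pi^2 .
\]
Thus $A(f)\ge4$. The Hopf fibration attains this value.
\end{proof}

The second shows that Theorem \ref{thm_main} has no counterpart for lengths. For $m=n$ it is due to Olivier \cite{Oli66} and Gromov \cite{Gro78}. The proof uses the fact that the preimages of antipodal points are far apart, as do the arguments in \cite{DGS} and \cite{Wen}.

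\begin{prop}\label{prop_length}
Let $m,n\ge2$, and let $f:\sphere^m\to\sphere^n$ be essential with $\Lip(f)<2$. Then $m=n$ and $\deg f=\pm1$.
\end{prop}

\begin{proof}
Being essential, $f$ is onto. Choose $\delta>0$ with $(\pi-\delta)/\Lip(f)>\pi/2$. Cover $\sphere^n$ by finitely many open balls of radius $\delta$ with centers $p_i$, and let $\rho_i$ be a subordinate partition of unity. Choose $x_i\in f^{-1}(-p_i)$ and put
\[
G(p)=-\sum_i\rho_i(p)\,x_i\in\real^{m+1}.
\]
If $\rho_i(f(x))>0$, then $d(f(x),f(x_i))>\pi-\delta$, and hence $d(x,x_i)>\pi/2$. It follows that $\langle G(f(x)),x\rangle>0$ for every $x$. So $G$ never vanishes, and $(G/|G|)\circ f$ is homotopic to the identity. The map induced by $f$ on $H_m(\,\cdot\,;\mathbb Z)$ therefore has a left inverse, which forces $m=n$ and $\deg f=\pm1$.
\end{proof}

In particular, Theorem \ref{thm_general} applies with $L=\Lip(f)$ to every essential Lipschitz map with $m>n\ge2$. Each map of Theorem \ref{thm_main} stretches some tangent vector by a factor of at least $2$, although it stretches the area of every tangent plane by less than $4$.

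\end{document}
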